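\documentclass[toc=bib,DIV=15]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\HBM}{H^{\mathrm{BM}}}
\newcommand{\Tpu}{\Sigma_{1,1}^\circ}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\BC}{Bar}

\begin{document}
\title{A short proof of the odd-primary torsion threshold for configurations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
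  Let $p$ be an odd prime and let $B_k(\Sigma_1)$ be the space of $k$-element subsets of the torus.
  Idrissi and Roca i Lucio showed that $H_{2p-2}(B_{2p}(\Sigma_1);\Z)$ contains $p$-torsion exactly when $p\geq5$, and that for these primes the torsion class of the punctured torus survives when the puncture is filled.
  We give a short, self-contained proof.
  It uses one small chain complex, in which the difference between $p=3$ and $p\geq5$ comes from an element $\zeta$ with $\zeta^2\neq0$ and $\zeta^3=0$.
  The same calculation determines all the $p$-torsion for $k\leq2p$: there is a single $\Z/p$ if $p\geq5$, and none if $p=3$.
\end{abstract}

\tableofcontents

\addsec{Introduction}

For a space $X$, write $B_k(X)$ for the space of unordered configurations of $k$ distinct points of $X$.
If $X$ is the plane or the torus $\Sigma_1$, the homology of $B_k(X)$ is that of the classical or the elliptic braid group.
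The planar case goes back to Fuks, Cohen and Vainshtein~\cite{Fuk70,CLM76,Vai78}: for an odd prime $p$, torsion of order $p$ first appears with $2p$ points, in degree $2p-2$.
Bianchi--Stavrou's results~\cite[Corollaries~C.5--C.7]{BS24} imply the same for the once-punctured torus $\Tpu$.

On the closed torus, Napolitano~\cite{Nap03} tabulated the integral cohomology for $k\leq6$, and Chen--Zhang~\cite{CZ24} ruled out $p$-torsion for $k\leq p$.
Idrissi--Roca i Lucio~\cite{IR26} then proved that $H_{2p-2}(B_{2p}(\Sigma_1);\Z)$ has $p$-torsion precisely for $p\geq5$, and that for these primes the inclusion
\[
  j:B_{2p}(\Tpu)\hookrightarrow B_{2p}(\Sigma_1)
\]
does not kill the punctured class.
They also excluded $p$-torsion for $k<2p$, and in degrees $2p$ and $2p+1$ for $k=2p$.

Their proof of survival, the only one we know of, shows that the class is not in the image of a Gysin boundary map.
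It uses Bianchi--Stavrou's calculations, the mod-$p$ Johnson homomorphism, a comparison with a Chevalley--Eilenberg complex, and the modular representation theory of $\mathrm{SL}_2(\F_p)$.
The case $p=3$ is taken from Napolitano's table.
The proof below needs none of these inputs.
It relies only on cellular chains, the bar construction, Poincar\'e duality and universal coefficients.

\subsection*{Main results}

We write $\Tors_p$ for the $p$-primary torsion subgroup.

\begin{theoremintro}\label{thmA}
  Let $p$ be an odd prime and let $k\leq2p$. Then
  \[
    \Tors_pH_i(B_k(\Sigma_1);\Z)\cong
    \begin{cases}
      \Z/p&\text{if $p\geq5$ and $(k,i)=(2p,2p-2)$},\\
      0&\text{otherwise}.
    \end{cases}
  \]
\end{theoremintro}

\begin{theoremintro}\label{thmB}
  Let $p$ be an odd prime. Then $\Tors_pH_{2p-2}(B_{2p}(\Tpu);\Z)\cong\Z/p$.
  If $p\geq5$, the map $j_*$ carries this group isomorphically onto $\Tors_pH_{2p-2}(B_{2p}(\Sigma_1);\Z)$.
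\end{theoremintro}

The first assertion of Theorem~\ref{thmB} is due to Bianchi--Stavrou and is reproved here.
Together, the two statements contain all three main theorems of~\cite{IR26}.
Theorem~\ref{thmA} also answers two questions left open there: for $k=2p$, there is no additional $p$-torsion in degree $2p-2$, and there is none in degree $2p-1$.

\subsection*{Proof strategy}

The torus is a wedge of two circles with a cone attached along the commutator.
Accordingly, the Borel--Moore chains of its configuration spaces form a bar complex $\BC(U,A,R)$, where $U$, $A$ and $R$ are explicit algebras of configurations on the wedge, on the circle and on a point.
We replace the bar resolution of $R$ by a much smaller one.
Up to $2p$ points, what remains is a Koszul-type complex $E$ with torsion-free homology, together with two generators $\alpha,\beta$ satisfying
\[
  d\alpha=\frac{\zeta^p}{p!},\qquad
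  d\beta=p\alpha-\frac{\zeta^{p-1}}{(p-1)!}\,w
\]
for certain $\zeta,w\in E$.
The element $\zeta$ is a sum of two commuting elements of square zero, so $\zeta^3=0$.
For $p\geq5$, the pair $\alpha,\beta$ therefore splits off and contributes $\Z/p$, with or without the puncture.
For $p=3$, the term $\zeta^2w$ removes this torsion on the closed torus.

Several ingredients have earlier sources.
The cells are of the type used in~\cite{Fuk70,Vai78,Nap03}.
The punctured counterparts of Lemma~\ref{lem:graphs} and Proposition~\ref{prop:bar} are due to Bianchi--Stavrou~\cite[Propositions~3.9 and~6.1]{BS24}, whose model is the starting point of this paper.
The superposition product is studied for general manifolds by Randal-Williams~\cite{RW24}.
Proposition~\ref{prop:bar} is also an instance of the gluing formula for higher Hochschild homology of the dual numbers, which Dundas--Tenti~\cite{DT18} computed rationally for the torus.
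Over $\Q$, the complex $E$ is the familiar model of F\'elix--Thomas and Knudsen~\cite{FT00,Knu17}, whose homology is computed in~\cite{Sch16,DCK17}.
The resolution follows the method of Cartan and Tate~\cite{Car55,Tat57} of adjoining generators to kill cycles.
Our main addition is the change of variable~\eqref{eq:z}, which makes this method work on the closed surface; a chain homotopy plays a comparable role in Schiessl's work on the sphere~\cite{Sch18}.

\subsection*{Outlook}

The bound $k\leq2p$ comes only from truncating a free resolution over a divided power algebra on one generator, so a longer resolution would give a model for more points.
In genus $g$, the analogue of $\zeta$ is a sum of $g+1$ elements of square zero, which points to $p\geq g+3$ as the analogue of $p\geq5$.
We do not pursue either extension here.

\section{Background}

After fixing conventions, we restate the problem in Borel--Moore homology and compute the three algebras from which the model is built.

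\subsection{Notation}

Fix an odd prime $p$ and put $K=\Z_{(p)}$.
Chains, tensor products and Borel--Moore homology are taken over $K$.
Our complexes have a homological \emph{degree}, which governs signs, and a \emph{weight}, which counts points.
Both are non-negative.
The weight-$k$ part of a complex $C$ is written $C^{(k)}$; it will always be free of finite rank.
We write $\Lambda$ for an exterior algebra and $\Gamma$ for a divided power algebra, so that $\Gamma(y)$ has the basis $y^{[m]}=y^m/m!$, $m\geq0$.
By convention $y^{[-1]}=0$.

Let $W=S^1\vee S^1$, with vertex $q$, and let $\varphi:S^1\to W$ be the commutator of the two loops.
Then $\Sigma_1=W\cup_\varphi D^2$, and we take $\Tpu=\Sigma_1\setminus\{q\}$.
Removing a closed disk around $q$ instead, as in~\cite{IR26}, makes no difference: the inclusion of the smaller surface into $\Tpu$ is isotopic to a homeomorphism.

\subsection{Torsion and duality}

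For $X=\Sigma_1$ or $\Tpu$, the space $B_k(X)$ is a smooth complex algebraic variety of dimension $k$.
It is thus an oriented $2k$-manifold with finitely generated homology.
Its Borel--Moore homology is the reduced homology of the one-point compactification $B_k(X)^+$.
Poincar\'e duality and universal coefficients give
\begin{equation}\label{eq:duality}
  \Tors\HBM_{2k-i-1}(B_k(X))
  \cong\Tors H^{i+1}(B_k(X);K)
  \cong\Hom\bigl(\Tors_pH_i(B_k(X);\Z),\Q/\Z\bigr).
\end{equation}
Under these isomorphisms, restriction from $B_k(\Sigma_1)$ to the open subset $B_k(\Tpu)$ is dual to $j_*$.
For $k=2p$, the degree $i=2p-2$ corresponds to Borel--Moore degree $2p+1$.

If $C$ is a complex of free $K$-modules, the quotient of $C/dC$ by its submodule $H_*(C)$ is isomorphic to $dC$, which is torsion-free.
Hence
\begin{equation}\label{eq:coker}
  \Tors H_*(C)=\Tors(C/dC).
\end{equation}

\subsection{Configurations on graphs}

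For a finite CW complex $X$, let $\bC(X)=\bigvee_{k\geq0}B_k(X)^+$, with base point $\infty$.
The summand $B_k(X)^+$ is obtained from $X^k/\mathfrak S_k\sqcup\{\infty\}$ by identifying all tuples with a repeated entry with $\infty$.
Thus $\bC$ is a functor for \emph{all} continuous maps, and $\bC(X\sqcup Y)=\bC(X)\wedge\bC(Y)$.
The fold map $X\sqcup X\to X$ makes $\bC(X)$ a commutative monoid under superposition of configurations.

If $G$ is a finite graph, then $\bC(G)$ is a CW complex.
A cell other than $\infty$ is specified by the set of occupied vertices and the number of points on each open edge.
It is a product of open simplices, and its dimension is the number of points which are not vertices.
A continuous map of graphs sending vertices to vertices cannot increase this number, so it induces a cellular map.
Therefore the reduced cellular chains $C(G)$ of $\bC(G)$ form a graded-commutative dg algebra, functorially for such maps.
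We set
\[
  R=C(\mathrm{pt}),\qquad A=C(S^1),\qquad U=C(W),
\]
where each graph has one vertex.
The map $A\to R$ induced by $S^1\to\mathrm{pt}$ is the projection onto degree zero.
Table~\ref{tab:generators} lists the bidegrees of all generators used in the paper.

\begin{table}[htbp]
  \centering
  \begin{tabular}{@{}lccccccc@{}}
    \toprule
    Generator & $t$ & $x,a,b$ & $y,y_a,y_b,z$ & $s$ & $w$ & $\alpha$ & $\beta$\\
    \midrule
    Weight & $1$ & $1$ & $2$ & $1$ & $2$ & $2p$ & $2p$\\
    Degree & $0$ & $1$ & $2$ & $2$ & $3$ & $2p+1$ & $2p+2$\\
    \bottomrule
  \end{tabular}
  \caption{Weights and Borel--Moore degrees.}
  \label{tab:generators}
\end{table}

\begin{lemma}\label{lem:graphs}
  Let $t$ be the configuration consisting of the vertex alone. Then
  \[
    R=K[t]/(t^2),\qquad
    A=R\otimes\Lambda(x)\otimes\Gamma(y),\qquad
    U=R\otimes\Lambda(a,b)\otimes\Gamma(y_a,y_b).
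  \]
  The differential of $A$ is given by $dt=dx=0$ and $dy^{[m]}=-2txy^{[m-1]}$.
  The same formulas hold in $U$ for the pairs $(a,y_a)$ and $(b,y_b)$.
  The map $\varphi_*:A\to U$ satisfies
  \[
    t\longmapsto t,\qquad x\longmapsto0,\qquad y\longmapsto2ab.
  \]
\end{lemma}

\begin{proof}
  We have $t^2=0$ because a vertex cannot be occupied twice.
  Let $e_n=\{0<\theta_1<\dots<\theta_n<1\}$ be the cell of $n$ points on the open edge of $S^1$, oriented by these coordinates.
  The $e_n$ form an $R$-basis of $A$, and $e_me_n$ equals $e_{m+n}$ times the sum of the signs of the $(m,n)$-shuffles.
  In particular,
  \[
    e_1^2=0,\qquad e_1e_{2m}=e_{2m+1},\qquad
    e_2e_{2m}=\sum_{1\leq i<l\leq2m+2}(-1)^{i+l-1}e_{2m+2}=(m+1)e_{2m+2}.
  \]
  This gives the ring structure, with $x=e_1$ and $y^{[m]}=e_{2m}$.
  The only faces of $e_n$ not sent to $\infty$ are $\theta_1=0$ and $\theta_n=1$, so $de_n=(-1+(-1)^{n-1})te_{n-1}$.
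  The description of the cells also gives $U=A\otimes_RA$.

  To compute $\varphi_*$, cut the circle into the four arcs of the commutator.
  They map to the chains $a,b,-a,-b$, so $x\mapsto0$.
  The triangle $e_2$ is cut into four triangles, where both points lie on the same arc, and six squares, where they lie on different arcs.
  Reversing an edge acts on its triangle by $(\theta_1,\theta_2)\mapsto(1-\theta_2,1-\theta_1)$, which reverses orientation.
  The triangles therefore contribute $y_a+y_b-y_a-y_b=0$.
  The squares contribute $ab-a^2-ab-ba-b^2+ab=2ab$.
\end{proof}

\section{A small complex for the torus}

We first express the chains of $\bC(\Sigma_1)$ through $R$, $A$ and $U$, and then shrink the result by resolving $R$ over $A$.

\subsection{Attaching the two-cell}

For dg $A$-modules $N$ and $N'$, let
\[
  \BC(N,A,N')=\bigoplus_{n\geq0}N\otimes(A/K)^{\otimes n}\otimes N'
\]
be the normalized two-sided bar complex, in which the $n$th summand is shifted up by $n$ degrees.
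We regard $U$ and $U/tU$ as $A$-modules through $\varphi_*$.

We use two standard facts about simplicial compactly generated spaces; see~\cite[Section~11]{May72}.
First, realization commutes with colimits and finite products.
Second, suppose that the spaces $Y_n$ are CW complexes, the faces are cellular, and the degeneracies are inclusions of subcomplexes.
Then $|Y_\bullet|$ is a CW complex with one cell $c\times\mathring\Delta^n$ for each nondegenerate cell $c$ of $Y_n$.
Its cellular chain complex is the normalized total complex of the cellular chains of the $Y_n$.

\begin{proposition}\label{prop:bar}
  The weight-$k$ parts of $\BC(U,A,R)$ and $\BC(U/tU,A,R)$ compute $\HBM_*(B_k(\Sigma_1))$ and $\HBM_*(B_k(\Tpu))$, respectively.
  The restriction map is induced by $U\to U/tU$.
\end{proposition}

\begin{proof}
  The torus is the double mapping cylinder of $W\xleftarrow{\varphi}S^1\to\mathrm{pt}$.
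  Equivalently, it is the realization of the simplicial space
  \[
    X_n=W\sqcup(S^1)^{\sqcup n}\sqcup\mathrm{pt},
  \]
  whose inner faces fold two adjacent circles together, and whose outer faces map the first circle to $W$ by $\varphi$ and the last circle to the point.
  The functor $\bC$ is built from finite products and colimits, so $\bC(\Sigma_1)$ is the realization of
  \[
    \bC(X_n)=\bC(W)\wedge\bC(S^1)^{\wedge n}\wedge\bC(\mathrm{pt}).
  \]
  Concretely, a configuration meets $n$ level circles of the open cylinder, and their heights give a point of $\mathring\Delta^n$.
  All structure maps of $X_\bullet$ preserve vertices, and the degeneracies insert empty circles.
  The reduced cellular chain complex of the realization is therefore $\BC(U,A,R)$.

  The configurations containing $q$ form, together with $\infty$, a subcomplex with reduced chains $\BC(tU,A,R)$.
  Collapsing it gives the maps $B_k(\Sigma_1)^+\to B_k(\Tpu)^+$ which define restriction.
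\end{proof}

\subsection{A resolution up to weight \texorpdfstring{$2p$}{2p}}

Define a dg algebra containing $U$ by
\begin{equation}\label{eq:E}
  E=U\otimes\Gamma(s)\otimes\Lambda(w),\qquad
  ds^{[i]}=0,\qquad dw=\zeta\coloneqq2(ab+ts).
\end{equation}
Since $(ab)^2=(ts)^2=0$, we have
\begin{equation}\label{eq:nilpotent}
  \zeta^2=8tsab,\qquad\zeta^3=0.
\end{equation}

\begin{proposition}\label{prop:model}
  For $k<2p$, the complex $E^{(k)}$ computes $\HBM_*(B_k(\Sigma_1))$.
  For $k=2p$, the same holds for the complex $E^{(2p)}\oplus K\alpha\oplus K\beta$, where
  \[
    d\alpha=0,\qquad
    d\beta=
    \begin{cases}
      p\alpha&\text{if }p\geq5,\\
      3\alpha-4tsabw&\text{if }p=3.
    \end{cases}
  \]
  Setting $t=0$ in these complexes gives complexes computing $\HBM_*(B_k(\Tpu))$, and the quotient maps induce restriction.
\end{proposition}

\begin{proof}
  We build a resolution of $R$ over $A$, valid in weights at most $2p$, by first killing $x$ and then killing a corrected version of $y$.

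  Let $A'=A\otimes\Gamma(s)$ be the dg algebra with $ds^{[i]}=xs^{[i-1]}$.
  Since $dy=-2tx$, the elements
  \begin{equation}\label{eq:z}
    z=y+2ts,\qquad z^{[m]}=z^m/m!=y^{[m]}+2tsy^{[m-1]}
  \end{equation}
  are cycles of $A'$.
  As $z^{[m]}\equiv y^{[m]}$ modulo $t$ and $t^2=0$, we may replace $y^{[m]}$ by $z^{[m]}$ in the monomial basis.
  Thus, as a complex,
  \[
    A'=R\otimes\bigl(\Lambda(x)\otimes\Gamma(s)\bigr)\otimes\Gamma(z).
  \]
  The outer factors have zero differential, and the middle factor has homology $K$, spanned by $1$.

  Let $P$ be the free graded $\Gamma(z)$-module on $1,w,\alpha,\beta$, with differential
  \begin{equation}\label{eq:P}
    dw=z,\qquad d\alpha=z^{[p]},\qquad d\beta=p\alpha-z^{[p-1]}w.
  \end{equation}
  It is $K$ in weight $0$ and vanishes in odd weights.
  In weight $2m$ with $0<m<p$, it consists of the isomorphism $z^{[m-1]}w\mapsto mz^{[m]}$.
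  In weight $2p$, it is the exact sequence
  \[
    0\longrightarrow K\beta\xrightarrow{\ (p,-1)\ }K\alpha\oplus Kz^{[p-1]}w
    \xrightarrow{\ (1,p)\ }Kz^{[p]}\longrightarrow0.
  \]
  Now consider the dg $A$-module
  \[
    F=A'\otimes_{\Gamma(z)}P=R\otimes\bigl(\Lambda(x)\otimes\Gamma(s)\bigr)\otimes P.
  \]
  Its projection $F\to R$ onto degree zero is $A$-linear, and by the above it is a quasi-isomorphism in weights at most $2p$.

  For $N=U$ or $U/tU$, there are maps, natural in $N$,
  \[
    \BC(N,A,R)\longleftarrow\BC(N,A,F)\longrightarrow N\otimes_AF.
  \]
  Filtering by bar length shows that the left map is a quasi-isomorphism in weights at most $2p$, because all factors are $K$-free and have non-negative weights.
  The right map is a quasi-isomorphism as well.
  Indeed, $F$ is free as a graded $A$-module, and filtering by the degree of its basis elements reduces the claim to the standard equivalence $\BC(N,A,A)\simeq N$.
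  Both filtrations are finite in each weight.

  By Proposition~\ref{prop:bar}, it remains to write out $U\otimes_AF$.
  It is the free module on $1,w,\alpha,\beta$ over $U\otimes_AA'=U\otimes\Gamma(s)$.
  In this algebra, Lemma~\ref{lem:graphs} shows that $ds^{[i]}=0$ and that $z$ becomes $\zeta$.
  The algebra is torsion-free, so $z^{[m]}$ becomes $\zeta^m/m!$.
  The generators $1$ and $w$ thus span $E$, while $\alpha$ and $\beta$ contribute only $K\alpha\oplus K\beta$ in weights at most $2p$.
  Substituting~\eqref{eq:nilpotent} into~\eqref{eq:P} gives the stated differentials.
\end{proof}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}: reading off the torsion}

For $p\geq5$, Proposition~\ref{prop:model} already exhibits a summand $\Z/p$ shared by the closed and punctured tori.
We now check that $E$ adds no torsion, and then treat $p=3$.

\subsection{The complex \texorpdfstring{$E$}{E}}

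\begin{lemma}\label{lem:E}
  The cokernels of the differentials of $E$ and of $E/tE$ are free $K$-modules.
  Moreover, the class of $tsabw$ in $E/dE$ is not divisible by $p$.
\end{lemma}

\begin{proof}
  Write $\Omega=\Gamma(s,y_a,y_b)\otimes\Lambda(a,b)=\Omega^0\oplus\Omega^1\oplus\Omega^2$, graded by exterior degree.
  Let $\delta$ be its de Rham differential: the derivation which kills $a$, $b$ and all $s^{[i]}$, and satisfies $\delta y_a^{[m]}=ay_a^{[m-1]}$ and $\delta y_b^{[m]}=by_b^{[m-1]}$.
  The complexes $\Gamma(y_a)\otimes\Lambda(a)$ and $\Gamma(y_b)\otimes\Lambda(b)$ each have $\delta$-homology $K$, spanned by $1$.
  Hence the sequence
  \begin{equation}\label{eq:poincare}
    \Omega^0\xrightarrow{\ \delta\ }\Omega^1\xrightarrow{\ \delta\ }\Omega^2\longrightarrow0
  \end{equation}
  is exact.

  We have $E=\Omega\oplus t\Omega\oplus w\Omega\oplus tw\Omega$, and for $\omega\in\Omega$,
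  \[
    d\omega=-2t\,\delta\omega,\qquad
    d(t\omega)=0,\qquad
    d(w\omega)=2(ab\,\omega+ts\,\omega+tw\,\delta\omega),\qquad
    d(tw\omega)=2tab\,\omega.
  \]
  Multiplication by $2ab$ is an isomorphism $\Omega^0\to\Omega^2$ and kills $\Omega^1\oplus\Omega^2$.
  So the image of $d$ in $E/tE$ is the direct summand $\Omega^2$, which proves the claim for $E/tE$.

  The same formulas show that $E$ is the direct sum of three two-term complexes:
  \begin{align*}
    w\Omega^0&\longrightarrow\Omega^2\oplus t\Omega^0\oplus tw\Omega^1,\\
    \Omega^1\oplus w\Omega^2\oplus tw\Omega^0&\longrightarrow t\Omega^2,\\
    \Omega^0\oplus w\Omega^1&\longrightarrow t\Omega^1\oplus tw\Omega^2.
  \end{align*}
  It suffices to show that each map has free cokernel.
  The first is split injective, since its component $w\Omega^0\to\Omega^2$ is an isomorphism.
  The second is surjective, since its component $tw\Omega^0\to t\Omega^2$ is an isomorphism.
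  The third sends $f+w\eta$ to $2t(s\eta-\delta f)+2tw\,\delta\eta$.
  We claim that
  \[
    \lambda:t\Omega^1\oplus tw\Omega^2\longrightarrow\Omega^2,\qquad
    \lambda(t\xi+tw\omega)=s\omega-\delta\xi,
  \]
  identifies its cokernel with $\Omega^2$.
  The map $\lambda$ vanishes on boundaries, and it is onto by~\eqref{eq:poincare}.
  Suppose that $\lambda(t\xi+tw\omega)=0$.
  By~\eqref{eq:poincare}, we can subtract a boundary $d(w\eta)$ to arrange that $\omega=0$.
  Then $\delta\xi=0$, so $\xi=\delta f$ for some $f\in\Omega^0$, and $t\xi=d(-f/2)$.
  This proves the claim.

  Finally, $\lambda(tsabw)=s^2ab=2s^{[2]}ab$, which is not divisible by $p$ in $\Omega^2$.
\end{proof}

\subsection{The torsion class and puncture filling}

By Lemma~\ref{lem:E} and~\eqref{eq:coker}, both $E$ and $E/tE$ have torsion-free homology.
Let $L$ be the complex $K\beta\to K\alpha$ with $d\beta=p\alpha$.
Its homology is $\Z/p$, in degree $2p+1$.

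\begin{proof}[Proof of Theorem~\ref{thmB}]
  For every odd $p$, the punctured complex of Proposition~\ref{prop:model} in weight $2p$ is the direct sum $(E/tE)^{(2p)}\oplus L$.
  The torsion in its homology is therefore $H_{2p+1}(L)=\Z/p$.
  For $p\geq5$, the closed complex is the direct sum $E^{(2p)}\oplus L$, and the quotient map is the identity on $L$.
  So restriction is an isomorphism on torsion.
  Both assertions now follow from~\eqref{eq:duality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
  By~\eqref{eq:duality}, it suffices to find the torsion in the homology of the closed complexes of Proposition~\ref{prop:model}.
  For $k<2p$, the complex is $E^{(k)}$, and there is none.
  For $k=2p$ and $p\geq5$, the complex is $E^{(2p)}\oplus L$.
  The torsion is then a single $\Z/p$ in Borel--Moore degree $2p+1$, which corresponds to $i=2p-2$.

  Finally, let $p=3$ and $k=6$.
  The cokernel of the differential is the quotient of the free $K$-module $(E/dE)^{(6)}\oplus K\alpha\oplus K\beta$ by the single element $3\alpha-4tsabw$.
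  By Lemma~\ref{lem:E}, this element is not divisible by $3$, so it is part of a basis over the local ring $K=\Z_{(3)}$.
  The quotient is free, and by~\eqref{eq:coker} there is no torsion in any degree.
\end{proof}

\end{document}
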